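\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand{\qangle}[2]{{\genfrac{\langle}{\rangle}{0pt}{}{#1}{#2}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\diag}{\operatorname{diag}}

\title[The exact range of strong $q$-log-convexity]{The exact range of strong $q$-log-convexity for the $d$-Hoggatt polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chern and Shi proved that the $d$-Hoggatt polynomials are strongly $q$-log-convex for every positive integer $d$. We let $d$ be real and show that this property holds exactly when $d\ge1$, as does its preservation by the $d$-Hoggatt transformation. Next, we show that the polynomials form a Stieltjes moment sequence for all $q\ge0$ exactly when $1\le d\le2$, and that for $d>2$ every Hankel minor of order three has a negative coefficient. Finally, for integer $d$, we lift strong $q$-log-convexity to Schur positivity in three arbitrary alphabets.
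\end{abstract}

\maketitle

\section{Introduction}

For real polynomials, write $P(q)\ge_q Q(q)$ if $P-Q$ has nonnegative coefficients. A sequence $(a_n(q))_{n\ge0}$ of polynomials with nonnegative coefficients is \emph{strongly $q$-log-convex} if
\begin{align*}
a_{n+1}(q)a_{m-1}(q)\ge_q a_n(q)a_m(q)\qquad(n\ge m\ge1).
\end{align*}
Equivalently, the minors of order two of the Hankel matrix $(a_{i+j}(q))_{i,j\ge0}$ have nonnegative coefficients. If this holds for minors of all orders, the sequence is \emph{coefficientwise Hankel-totally positive}.

The \emph{$d$-Hoggatt numbers} of Fielder and Alford~\cite{FA} and the \emph{$d$-Hoggatt polynomials} can be written as
\begin{align}\label{eq:def}
\qangle{n}{k}^{(d)}:=\prod_{i=1}^{k}\prod_{j=1}^{n-k}\frac{d+i+j-1}{i+j-1},\qquad
H_n^{(d)}(q):=\sum_{k=0}^n\qangle{n}{k}^{(d)}q^k.
\end{align}
The values $d=1,2,3$ give the Pascal, Narayana, and Baxter triangles. Since \eqref{eq:def} is polynomial in $d$, it makes sense for every real $d$.

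Chern and Shi~\cite[Theorem~1.1]{CS} showed that, for positive integers $d$, the linear transformation given by this triangle preserves log-convexity. Their result has since been strengthened twice, again for integer $d$. Liu and Pei~\cite[Corollary~2.2]{LP} treated the convolution of two log-convex sequences of numbers, and Zeng~\cite{Zen} proved that the transformation preserves strong $q$-log-convexity. We determine the full range of Zeng's theorem.

\begin{theorem}\label{thm:transform}
Let $d$ be real. The transformation $c_n(q)=\sum_{k=0}^n\qangle{n}{k}^{(d)}a_k(q)$ preserves strong $q$-log-convexity if and only if $d\ge1$.
\end{theorem}

The essential case is $a_k(q)=q^k$. Here strong $q$-log-convexity is due to Chen, Wang, and Yang~\cite{CWY} for $d=2$, and to Liu and Mao~\cite{LM} for $d=3$. Chern and Shi~\cite[Theorem~1.2]{CS} proved it for all positive integers $d$, settling a conjecture of Mao and Shi~\cite{MS}, and Zeng's proof takes their theorem as input. These three proofs use Schur functions of rectangular shape $(d^k)$, so they need $d$ to be an integer. Our main result removes this hypothesis by an independent argument based on the P\'olya urn.

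\begin{theorem}\label{thm:main}
Let $d$ be real. The sequence $\big(H^{(d)}_n(q)\big)_{n\ge0}$ is strongly $q$-log-convex if and only if $d\ge1$. If $d>1$ and $n\ge m\ge1$, then the coefficient of $q^r$ in
\begin{align*}
H^{(d)}_{n+1}(q)H^{(d)}_{m-1}(q)-H^{(d)}_n(q)H^{(d)}_m(q)
\end{align*}
is strictly positive for all $1\le r\le n+m-1$.
\end{theorem}

It is natural to ask for minors of higher order. Coefficientwise Hankel-total positivity is trivial for $d=1$ and known for $d=2$; see \cite{WZ} and \cite[Theorem~1.2]{Zen}. Recall that a \emph{Stieltjes moment sequence} is the moment sequence of a nonnegative measure on $[0,\infty)$. All Hankel minors of such a sequence are nonnegative.

\begin{theorem}\label{thm:hankel}
Let $d$ be real.
\begin{enumerate}
\item The sequence $\big(H^{(d)}_n(q)\big)_{n\ge0}$ is a Stieltjes moment sequence for every $q\ge0$ if and only if $1\le d\le2$.
\item If $d>2$, then every minor of order three of $\big(H^{(d)}_{i+j}(q)\big)_{i,j\ge0}$ has the form $cq^2+O(q^3)$ with $c<0$.
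\end{enumerate}
\end{theorem}

Thus the order two in Theorem~\ref{thm:main} is optimal for every $d>2$. Among positive integers $d$, coefficientwise Hankel-total positivity holds only for $d=1,2$. One case is left open: for $1<d<2$ we prove that the minors of order at least three are nonnegative on $q\ge0$, but not that their coefficients are nonnegative.

For integer $d$, there is also a multivariate strengthening. Given an alphabet $X$, put
\begin{align*}
\cH_X(q):=\sum_{k\ge0}s_{(d^k)}(X)q^k,
\end{align*}
and write $\oplus$ for the union of alphabets. When $X$ consists of $n$ ones, $\cH_X(q)=H_n^{(d)}(q)$ by the hook-content formula.

\begin{theorem}\label{thm:schur}
Let $d$ be a positive integer and let $A,B,C$ be disjoint alphabets. Then
\begin{align*}
\cH_{A\oplus B\oplus C}(q)\,\cH_B(q)-\cH_{A\oplus B}(q)\,\cH_{B\oplus C}(q)
\end{align*}
is a nonnegative integer combination of the products $q^rs_\alpha(A)s_\beta(B)s_\gamma(C)$.
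\end{theorem}

The case where $C$ is a single variable is the key step of Chern and Shi~\cite[Theorem~5.1 and Section~6]{CS}.

\textbf{Outline of the paper.} Section~\ref{sec:transform} reduces Theorem~\ref{thm:transform} to Theorem~\ref{thm:main}. Section~\ref{sec:schur} derives Theorem~\ref{thm:schur} from an inequality for Littlewood--Richardson coefficients. Section~\ref{sec:hankel} proves Theorem~\ref{thm:hankel}, and Section~\ref{sec:main} proves Theorem~\ref{thm:main}. We drop the superscript $(d)$ from now on. The identity
\begin{align}\label{eq:small}
H_2(q)H_0(q)-H_1(q)^2=(d-1)q
\end{align}
shows that $d\ge1$ is necessary in Theorems~\ref{thm:transform}, \ref{thm:main}, and \ref{thm:hankel}(1), so we assume it throughout.

\section{$d$-Hoggatt transformation}\label{sec:transform}

This section and Section~\ref{sec:main} apply to a wider class of triangles. Call $f\colon\mathbb Z\to\mathbb R$ \emph{admissible} if $f(n)=0$ for $n\le0$, $f(n)>0$ for $n\ge1$, the sequence $(1/f(n))_{n\ge1}$ is convex, and
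\begin{align*}
e(n):=\frac{n\,(f(n+1)-f(n))}{f(n)}\qquad(n\ge1)
\end{align*}
is nondecreasing with $e(1)\ge1$. In this case $f(n)/n$ is nondecreasing, and hence so is $f(n+1)-f(n)=e(n)f(n)/n\ge f(1)$. Thus $f$ is convex on $\mathbb Z$ and strictly increasing on $\mathbb N=\{0,1,\ldots\}$. If $e(1)>1$, it is strictly convex on $\mathbb N$.

Put $F(n):=f(1)\cdots f(n)$ and
\begin{align*}
\qangle{n}{k}:=\frac{F(n)}{F(k)F(n-k)}\quad(0\le k\le n),\qquad H_n(q):=\sum_k\qangle{n}{k}q^k,
\end{align*}
with $\qangle{n}{k}=0$ for all other $k$. We recover \eqref{eq:def} by taking
\begin{align}\label{eq:f}
f(n)=\frac{\Gamma(n+d)}{\Gamma(n)\Gamma(d+1)}\qquad(n\ge1).
\end{align}
Here $f(n+1)/f(n)=1+d/n$, so $e(n)=d$ and $1/f$ is log-convex. Hence \eqref{eq:f} is admissible for $d\ge1$.

Fix $n\ge m\ge1$ and $r,s\ge0$ with $r+s=n+m$. For $0\le k\le r$, set
\begin{align*}
\delta_k:=\qangle{n+1}{k}\qangle{m-1}{r-k}-\qangle{n}{k}\qangle{m}{r-k}.
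\end{align*}
Let $\alpha_k:=\delta_k+\delta_{r-k}$ for $0\le k<r/2$, and $\alpha_k:=\delta_k$ for $k=r/2$. We follow the sign-change method of Liu and Wang~\cite{LW} and Zhu and Sun~\cite{ZS}. For \eqref{eq:f} with integer $d$, the next lemma is due to Zeng~\cite{Zen}.

\begin{lemma}\label{le:sign}
As $k$ increases, the numbers $\alpha_k$ are first nonnegative and then nonpositive.
\end{lemma}

\begin{proof}
Write $W(b):=\qangle{s}{b}$. Regrouping the values of $F$ gives
\begin{align*}
\delta_k=\frac{F(n)F(m-1)}{F(r)F(s)}\qangle{r}{k}\big(f(n+1)W(n-k+1)-f(m)W(n-k)\big).
\end{align*}
Put $b:=n-k$ and $b':=n-r+k$, so that $b\ge b'$ and $b+b'\ge s$. Then $\alpha_k$ has the sign of
\begin{align}\label{eq:bracket}
f(n+1)\big(W(b+1)+W(b'+1)\big)-f(m)\big(W(b)+W(b')\big).
\end{align}
This vanishes if $b'>s$. It is nonnegative if $b'<0$, because then $b>s$. It therefore suffices to show that, in the range $0\le b'\le s$, the quotient
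\begin{align*}
\frac{W(b+1)+W(b'+1)}{W(b)+W(b')}=\theta\rho(b)+(1-\theta)\rho(b')
\end{align*}
does not decrease under $(b,b')\mapsto(b+1,b'-1)$. Here
\begin{align*}
\rho(b):=\frac{f(s-b)}{f(b+1)},\qquad \theta:=\frac{W(b)}{W(b)+W(b')}.
\end{align*}

On $\mathbb N$, the sequence $\rho$ is a product of two nonnegative nonincreasing convex sequences, so it has these three properties as well. Thus $W$ is unimodal and symmetric about $s/2$, and $\theta\le1/2$. The step multiplies $W(b)/W(b')$ by
\begin{align*}
\rho(b)\rho(b'-1)=\frac{f(s-b)}{f(b')}\cdot\frac{f(s-b'+1)}{f(b+1)}\le1,
\end{align*}
so the new value $\theta'$ of $\theta$ satisfies $\theta'\le\theta$. Hence
\begin{align*}
\theta'\rho(b+1)+(1-\theta')\rho(b'-1)&\ge\theta\rho(b+1)+(1-\theta)\rho(b'-1)\\
&\ge\theta\rho(b)+(1-\theta)\rho(b').
\end{align*}
The last inequality uses $\theta\le1/2$ and $\rho(b'-1)-\rho(b')\ge\rho(b)-\rho(b+1)\ge0$.
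\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transform}]
The sum of the $\alpha_k$ is the coefficient of $q^r$ in $H_{n+1}H_{m-1}-H_nH_m$. This is nonnegative by Theorem~\ref{thm:main}, which Section~\ref{sec:main} proves for every admissible $f$. By Lemma~\ref{le:sign}, all partial sums $\alpha_0+\cdots+\alpha_k$ are then nonnegative. If $(a_k(q))$ is strongly $q$-log-convex, then
\begin{align*}
a_0a_r\ge_q a_1a_{r-1}\ge_q\cdots\ge_q a_{\lfloor r/2\rfloor}a_{\lceil r/2\rceil}\ge_q0.
\end{align*}
Summation by parts gives $\sum_k\alpha_ka_ka_{r-k}\ge_q0$. The sum of these polynomials over $0\le r\le n+m$ is $c_{n+1}c_{m-1}-c_nc_m$.
\end{proof}

\section{Schur positivity in three alphabets}\label{sec:schur}

In this section $d$ is a positive integer. For weakly decreasing $\mu\in\mathbb Z^d$, let $V_\mu$ be the irreducible representation of $\GL_d=\GL_d(\mathbb C)$ with highest weight $\mu$. Write $\mu+j$ for $(\mu_1+j,\ldots,\mu_d+j)$ and $\mu^*$ for $(-\mu_d,\ldots,-\mu_1)$. Then $V_{\mu+j}=V_\mu\otimes\det^j$ and $V_{\mu^*}=V_\mu^*$.

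Fix a partition $\lambda$ with at most $2d$ parts, and put
\begin{gather*}
\lambda^+:=(\lambda_1,\ldots,\lambda_d),\qquad \lambda^-:=(\lambda_{d+1},\ldots,\lambda_{2d}),\\
E:=V_{\lambda^+}\otimes V_{\lambda^-},\qquad w:=\lambda_d-\lambda_{d+1}+1.
\end{gather*}
The Littlewood--Richardson coefficient $c^\lambda_{\mu,\nu}$ is the multiplicity of the $\GL_d\times\GL_d$-module $V_\mu\otimes V_\nu$ in the irreducible $\GL_{2d}$-module of highest weight $\lambda$. We take it to be $0$ if $\mu$ or $\nu$ has a negative entry.

\subsection{An inequality for Littlewood--Richardson coefficients}

Let $G:=\GL_{2d}$. Let $P$ be the subgroup of block lower triangular matrices $p$ with $d\times d$ diagonal blocks $p_1,p_2$, and let $K\subset P$ be the block diagonal subgroup. The group $P$ acts on $V_\sigma\otimes V_\tau$ through $p_1\otimes p_2$. Let $\Ind(\sigma,\tau)$ be the space of regular maps $\Phi\colon G\to V_\sigma\otimes V_\tau$ with $\Phi(pg)=p\,\Phi(g)$, on which $G$ acts by right translation. By the Borel--Weil theorem and induction in stages \cite[Chapters~I.3, II.2, and II.5]{Jan}, this module is irreducible of highest weight $(\sigma,\tau)$ if $\sigma_d\ge\tau_1$, and is zero otherwise.

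\begin{lemma}\label{le:LR}
For all weakly decreasing $\mu,\nu\in\mathbb Z^d$,
\begin{align*}
\sum_{j\in\mathbb Z}c^\lambda_{\mu+j,\,\nu-j}\le w\,\dim\Hom_{\GL_d}(V_\mu\otimes V_\nu,E).
\end{align*}
\end{lemma}

\begin{proof}
Put $M:=\Hom_{\GL_d}(V_\mu\otimes V_\nu,E)$. Applying the Borel--Weil theorem to $\Ind(\lambda^+,\lambda^-)$, we see that $c^\lambda_{\mu+j,\nu-j}$ is the dimension of the space $S_j$ of regular maps $\Phi\colon G\to\Hom(V_\mu\otimes V_\nu,E)$ with
\begin{align}\label{eq:equiv}
\Phi(pgk)=\Big(\frac{\det k_1}{\det k_2}\Big)^j\,p\,\Phi(g)\,k\qquad(p\in P,\ k\in K).
\end{align}
Let $(X\ Y)$ be the top block row of $g$, and let $g_0:=\big(\begin{smallmatrix}I&I\\0&I\end{smallmatrix}\big)$. If $X$ and $Y$ are invertible, then $g\in Pg_0\diag(X,Y)$. Hence $Pg_0K$ is the dense open set where $\det X\det Y\ne0$. Since $g_0$ commutes with every $\diag(h,h)$, we have $\Phi(g_0)\in M$ for $\Phi\in S_j$.

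We claim that for each $j$, evaluation at $g_0$ is injective on $\bigoplus_{i\in\mathbb Z}S_{j+iw}$. Otherwise, after shifting $j$, there are $\Phi_i\in S_{j+iw}$ for $0\le i\le l$ with $\Phi_l\ne0$ and $\sum_i\Phi_i(g_0)=0$. The map $\sum_i(\det Y/\det X)^{iw}\Phi_i$ satisfies \eqref{eq:equiv} on $Pg_0K$ and vanishes at $g_0$, so it is zero. Therefore
\begin{align*}
\sum_{i=0}^l(\det X)^{(l-i)w}(\det Y)^{iw}\Phi_i=0.
\end{align*}
The functions $\det X$ and $\det Y$ are coprime in the factorial ring $\mathbb C[G]$. So $\Psi:=\Phi_l/(\det X)^w$ is regular, and $\Psi(pg)=(\det p_1)^{-w}p\,\Psi(g)$. For each vector $v$, the map $g\mapsto\Psi(g)v$ thus lies in $\Ind(\lambda^+-w,\lambda^-)$. This space is zero because $\lambda_d-w<\lambda_{d+1}$. Hence $\Phi_l=0$, a contradiction.

It follows that each of the $w$ residue classes of $j$ modulo $w$ contributes at most $\dim M$ to the sum.
\end{proof}

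\subsection{Proof of Theorem~\ref{thm:schur}}

We use standard facts on Schur functions from \cite[Chapter~7]{Sta}. Apply the involution $\omega$ in all three alphabets. The coefficient of $q^r$ becomes
\begin{align*}
\sum_{k+l=r}s_{(k^d)}(A\oplus B\oplus C)s_{(l^d)}(B)-\sum_{k+l=r}s_{(k^d)}(A\oplus B)s_{(l^d)}(B\oplus C).
\end{align*}
Let $N_+$ and $N_-$ be the coefficients of $s_\alpha(A)s_\lambda(B)s_\gamma(C)$ in the two sums. Both are nonnegative, and $N_-=0$ unless $\alpha,\gamma$ have at most $d$ parts and $\lambda$ has at most $2d$ parts. We may assume these conditions.

Rotating the diagram shows that $s_{(k^d)/\alpha}=s_{\alpha^*+k}$ if $k\ge\alpha_1$, while $s_{(k^d)/\alpha}=0$ otherwise. Hence
\begin{align*}
N_-=\sum_{k+l=r}c^\lambda_{\alpha^*+k,\,\gamma^*+l},\qquad
N_+=\sum_{l\ge0}\sum_\kappa c^\kappa_{\alpha,\gamma}\,c^\lambda_{\kappa^*+r-l,\,(l^d)},
\end{align*}
where $\kappa$ runs over partitions with at most $d$ parts, and the terms with $l>r$ vanish. Let $D:=\dim\Hom_{\GL_d}(V_{\alpha^*}\otimes V_{\gamma^*+r},E)$. Lemma~\ref{le:LR} gives $N_-\le wD$.

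Now let $\lambda_{d+1}\le l\le\lambda_d$. The diagram $\lambda/(l^d)$ consists of the shapes $\lambda^+-l$ and $\lambda^-$, which share no row or column. So $s_{\lambda/(l^d)}=s_{\lambda^+-l}\,s_{\lambda^-}$, which in $d$ variables is the character of $E\otimes\det^{-l}$. Consequently $c^\lambda_{\kappa^*+r-l,(l^d)}$ is the multiplicity of $V_{\kappa^*+r}$ in $E$. Since $V_{\kappa^*+r}$ occurs $c^\kappa_{\alpha,\gamma}$ times in $V_{\alpha^*}\otimes V_{\gamma^*+r}$, each of these $w$ values of $l$ contributes $D$ to $N_+$. Thus $N_+\ge wD\ge N_-$.\qed

\section{Hankel minors of higher order}\label{sec:hankel}

In this section $f$ is given by \eqref{eq:f}.

\subsection{The case $d>2$}

We have $H_n(q)=1+f(n)q+O(q^2)$, and
\begin{align*}
c_n:=f(n+2)-2f(n+1)+f(n)=\frac{(d-1)d\cdots(d+n-1)}{(n+1)!}>0.
\end{align*}
Consider the minor with rows $i_0<i_1<i_2$ and columns $j_0<j_1<j_2$, and take differences of consecutive rows and of consecutive columns. The corner entry is $1+O(q)$, and all other entries are $O(q)$. For $u,v\in\{1,2\}$, the coefficient of $q$ in entry $(u,v)$ is the sum of $c_{a+b}$ over $i_{u-1}\le a<i_u$ and $j_{v-1}\le b<j_v$. Hence the minor equals
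\begin{align*}
q^2\sum_{i_0\le a<i_1\le a'<i_2}\ \sum_{j_0\le b<j_1\le b'<j_2}\big(c_{a+b}c_{a'+b'}-c_{a+b'}c_{a'+b}\big)+O(q^3).
\end{align*}
For $d>2$, the ratio $c_{n+1}/c_n=(n+d)/(n+2)$ is strictly decreasing, so every summand is negative. This proves Theorem~\ref{thm:hankel}(2). Taking $q>0$ small, we also see that $d\le2$ is necessary in Theorem~\ref{thm:hankel}(1).

\subsection{The case $1<d<2$}

We use a nonlocal version of the hyperbolic maximum principle, which is a classical tool for proving the positivity of product formulas; see \cite{SGY}, and \cite{Szw} for a discrete form. Put $\kappa:=(d^2-1)/2>0$ and
\begin{align*}
J(t):=\bigg(\frac{d\,t^{(d-1)/2}(1-t)}{1-t^d}\bigg)^{d+1}\quad(t>0),\qquad J(t):=0\quad(t\le0).
\end{align*}
Since $J(e^{-2z})=(d\sinh z/\sinh dz)^{d+1}$, the function $J$ is smooth on $(0,\infty)$, with $J(1)=1$, $J'(1)=0$, and $J'>0$ on $(0,1)$. For a smooth function $w$ on $(0,\infty)$ that is bounded near $0$, extended by zero, define
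\begin{align*}
Lw(\xi):=\int_0^\infty\big(J(1-h/\xi)\,w(\xi-h)-w(\xi)+hw'(\xi)\big)\frac{dh}{h^{1+d}}.
\end{align*}
The integral converges at $0$ because $d<2$, and at infinity because $d>1$.

\begin{lemma}\label{le:L}
Let $w_k(\xi):=\xi^{\kappa+dk}$. For $k\ge0$,
\begin{align*}
Lw_k=d^d\,\Gamma(-d)\Gamma(d+1)\,f(k)\,w_{k-1}.
\end{align*}
\end{lemma}

\begin{proof}
By homogeneity, it is enough to evaluate at $\xi=1$. For $0\le h<1$ and $t=1-h$, put
\begin{align*}
\theta_\sigma(h):=\Big(\frac{d\cdot h}{1-t^d}\Big)^{1+\sigma}t^{d^2-1+dk}.
\end{align*}
For $\operatorname{Re}\sigma<0$, substituting $t^d$ as the variable gives a beta integral:
\begin{align*}
\int_0^1\theta_\sigma(h)\frac{dh}{h^{1+\sigma}}=d^\sigma\frac{\Gamma(-\sigma)\Gamma(k+d)}{\Gamma(k+d-\sigma)}.
\end{align*}
The left side continues meromorphically to $\operatorname{Re}\sigma<2$ as
\begin{align*}
\int_0^1\big(\theta_\sigma(h)-\theta_\sigma(0)-h\theta_\sigma'(0)\big)\frac{dh}{h^{1+\sigma}}-\frac{\theta_\sigma(0)}{\sigma}+\frac{\theta'_\sigma(0)}{1-\sigma}.
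\end{align*}
At $\sigma=d$ we have $\theta_d(h)=J(t)w_k(t)$, $\theta_d(0)=w_k(1)$, and $\theta_d'(0)=-w_k'(1)$. So the last expression equals $Lw_k(1)$, and the claim follows from \eqref{eq:f}.
\end{proof}

\begin{lemma}\label{le:max}
If the polynomial $g(z)=\sum_ng_nz^n$ is positive on $[0,\infty)$, then
\begin{align*}
u(x,y):=\sum_ng_n\sum_{k=0}^n\qangle{n}{k}x^{n-k}y^k>0\qquad(x,y>0).
\end{align*}
\end{lemma}

\begin{proof}
Put $v(\xi,\eta):=u(\xi^d,\eta^d)$ and $U:=(\xi\eta)^\kappa v$ on the open quadrant, and let $U:=0$ elsewhere. The function $U$ is symmetric. We have
\begin{align*}
f(k)\qangle{n}{k}=f(n)\qangle{n-1}{k-1},\qquad f(n-k)\qangle{n}{k}=f(n)\qangle{n-1}{k},
\end{align*}
so Lemma~\ref{le:L} shows that applying $L$ to $U$ in either variable gives the same result. With
\begin{align*}
\delta&:=\partial_\eta U-\partial_\xi U,\\
G(h)&:=J(1-h/\xi)\,U(\xi-h,\eta)-J(1-h/\eta)\,U(\xi,\eta-h),
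\end{align*}
this says that
\begin{align}\label{eq:wave}
\int_0^\infty\big(G(h)-h\delta\big)\frac{dh}{h^{1+d}}=0\qquad(\xi,\eta>0).
\end{align}

Consider the symmetric function
\begin{align*}
\rho:=\frac{\delta}{(\xi\eta)^{\kappa-1}(\xi-\eta)}=\kappa v+\xi\eta\,\frac{\partial_\eta v-\partial_\xi v}{\xi-\eta}.
\end{align*}
The last term is smooth across the diagonal, since its numerator is antisymmetric. It tends to $0$ at the axes, and it is a finite sum of homogeneous functions of positive degree. Thus $\rho$ is continuous on the closed quadrant, and $\rho(\xi,0)=\kappa g(\xi^d)>0$.

Suppose that $\rho>0$ on a segment $\xi+\eta=S$. Then $U$ increases strictly along it from the value $0$ on either axis to the diagonal, so $U>0$ inside it. It therefore suffices to show that $\rho$ has no zero. Otherwise, choose a zero $(\xi_0,\eta_0)$ with $S:=\xi_0+\eta_0$ minimal and $\xi_0\ge\eta_0$. Then $\eta_0>0$, and $\rho>0$ wherever $\xi+\eta<S$.

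Let $\xi+\eta=S$ with $\xi>\eta>0$, and let $h>0$. The points $(\xi-h,\eta)$ and $(\xi,\eta-h)$ both have coordinate sum $S-h$, and the first is closer to the diagonal. Hence $U(\xi-h,\eta)\ge U(\xi,\eta-h)\ge0$, and
\begin{align}\label{eq:G}
G(h)\ge\big(J(1-h/\xi)-J(1-h/\eta)\big)\,U(\xi-h,\eta)\ge0.
\end{align}
Now take such a point $(\xi,\eta)$ close to $(\xi_0,\eta_0)$. There are constants $c,C>0$, independent of this point, such that
\begin{align*}
\int_{\eta_0/3}^{2\eta_0/3}G(h)\frac{dh}{h^{1+d}}&\ge c\,(\xi-\eta),\\
|G(h)-h\delta|&\le Ch^2(\xi-\eta)\qquad(0\le h\le\eta_0/3).
\end{align*}
The first bound follows from \eqref{eq:G}, the mean value theorem, and the positivity of $J'$ and of $U(\xi_0-h,\eta_0)$. The second holds because $G(0)=0$, $G'(0)=\delta$, and $G''(h)$ is smooth and antisymmetric in $(\xi,\eta)$.

Split \eqref{eq:wave} at $h=\varepsilon<\eta_0/3$ and divide by $\xi-\eta$. Using $G\ge0$, we obtain
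\begin{align*}
(\xi\eta)^{\kappa-1}\rho(\xi,\eta)\,\frac{\varepsilon^{1-d}}{d-1}\ge c-\frac{C\varepsilon^{2-d}}{2-d}.
\end{align*}
Fix $\varepsilon$ so small that the right side is positive, and let $(\xi,\eta)\to(\xi_0,\eta_0)$. The left side tends to $0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hankel}(1)]
Only sufficiency remains. By Stieltjes' theorem, $(m_n)$ is a Stieltjes moment sequence if and only if all finite sections of $(m_{i+j})$ and $(m_{i+j+1})$ are positive semidefinite. Let $1<d<2$ and $q>0$, and let $p$ be a real polynomial. Apply Lemma~\ref{le:max} at $(x,y)=(1,q)$ to $g=p(z)^2+\varepsilon$ and to $g=zp(z)^2+\varepsilon$, and let $\varepsilon\downarrow0$. This gives both conditions for $m_n=H_n(q)$. They extend to $d=1,2$ and to $q=0$ by continuity.
\end{proof}

\section{Strong $q$-log-convexity of $d$-Hoggatt polynomials}\label{sec:main}

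We will express the two coefficients to be compared as the total masses of two measures, and move one measure to the other by a P\'olya urn. The following lemma controls how often the resulting measures cross. Call a sequence \emph{quasi-convex} if $t_j\le\max(t_i,t_k)$ whenever $i<j<k$.

\begin{lemma}\label{le:valley}
Let $(x(a))_{a\le r}$ and $(y(b))_{b\le s}$ be nonnegative convex sequences indexed by integers. For $a\le r$ and $b\le s$, define $R_0(a,b):=1$ and
\begin{align*}
R_p(a,b):=x(a)R_{p-1}(a-1,b)+y(b)R_{p-1}(a,b-1).
\end{align*}
Then $a\mapsto R_p(a,N-a)$ is quasi-convex for all $p\ge1$ and all $N$.
\end{lemma}

\begin{proof}
Quasi-convexity passes to limits. By adding a small constant, we may therefore assume that $x$ and $y$ are positive. Put
\begin{align*}
X_u(a):=\prod_{i=0}^{u-1}x(a-i),\qquad Y_v(b):=\prod_{i=0}^{v-1}y(b-i),
\end{align*}
so that $R_p(a,b)=\sum_{u+v=p}\binom puX_u(a)Y_v(b)$. Let $\pi_{a,b}$ be the probability measure giving mass $\binom{p-1}{u}X_u(a)Y_v(b)/R_{p-1}(a,b)$ to the point $(a',b')=(a-u,b-v)$, where $u+v=p-1$. We have
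\begin{align*}
X_{u+1}(a+1)-X_{u+1}(a)=X_u(a)\big(x(a+1)-x(a-u)\big)
\end{align*}
and $\binom p{u+1}=\frac p{u+1}\binom{p-1}u$, and similarly for $Y$. Hence, for $a<r$ and $b<s$,
\begin{align}\label{eq:slopes}
\frac{R_p(a+1,b)-R_p(a,b+1)}{p\,R_{p-1}(a,b)}
=\mathbb E_{\pi_{a,b}}\bigg[\frac{x(a+1)-x(a')}{a+1-a'}-\frac{y(b+1)-y(b')}{b+1-b'}\bigg].
\end{align}

Replace $(a,b)$ by $(a+1,b-1)$. On the support of $\pi_{a,b}$, the ratio $\pi_{a+1,b-1}/\pi_{a,b}$ is proportional to $v/(u+1)$, which increases with $a'$. The only new point of the support has $a'=a+1$. Thus $a'$ increases stochastically, and $b'$ decreases stochastically since $a'+b'$ is fixed. The slope of a chord of a convex sequence is nondecreasing in both endpoints, so the right side of \eqref{eq:slopes} does not decrease. It follows that $R_p(a,N-a)$ is first nonincreasing and then nondecreasing in $a$.
\end{proof}

Let $f$ be admissible. Fix $n\ge m\ge1$ and $r,s\ge0$ with $r+s=n+m$. Define a measure on $\mathbb N^2$, supported on the box $0\le a\le r$, $0\le b\le s$, by
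\begin{align*}
\mu(a,b):=\qangle{a+b}{a}\qangle{r+s-a-b}{r-a}=\frac{F(a+b)F(r+s-a-b)}{F(a)F(b)F(r-a)F(s-b)}.
\end{align*}
We call the line $a+b=N$ \emph{level} $N$. Its mass is $[q^r]H_NH_{n+m-N}$. Put
\begin{align*}
\varphi(a,b):=\frac{f(a)}{f(a+b)},\qquad \psi(a,b):=\frac{f(b)}{f(a+b)}.
\end{align*}
On level $N\ge1$ we have $\qangle Na\varphi=\qangle{N-1}{a-1}$ and $\qangle Na\psi=\qangle{N-1}{a}$. Therefore
\begin{align}\label{eq:match}
\begin{aligned}
\sum_{a+b=n+1}\mu\varphi&=[q^{r-1}]H_nH_{m-1}=\sum_{a+b=m}\mu\varphi,\\
\sum_{a+b=n+1}\mu\psi&=[q^{r}]H_nH_{m-1}=\sum_{a+b=m}\mu\psi.
\end{aligned}
\end{align}

The \emph{P\'olya urn} moves from $(a,b)$ to $(a+1,b)$ with probability $a/(a+b)$, and otherwise to $(a,b+1)$. Start it from the restriction of $\mu$ to level $m$, and let $\nu(a,b)$ be the mass passing through $(a,b)$. Set
\begin{align*}
\epsilon(a):=\mu(a,n+1-a)-\nu(a,n+1-a)\qquad(0\le a\le n+1).
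\end{align*}
Since the urn preserves total mass,
\begin{align}\label{eq:goal}
\sum_a\epsilon(a)=[q^r]\big(H_{n+1}H_{m-1}-H_nH_m\big).
\end{align}

\begin{lemma}\label{le:urn}
We have
\begin{align}\label{eq:moments}
\sum_a\epsilon(a)f(a)\ge0,\qquad \sum_a\epsilon(a)f(n+1-a)\ge0.
\end{align}
Moreover, $\{a\colon\epsilon(a)>0\}$ is a possibly empty interval of integers.
\end{lemma}

\begin{proof}
Start from a point $(a,b)$ of level $N$ with $a\ge1$. The expected value of $\varphi$ after one step is
\begin{align*}
\frac{af(a+1)+bf(a)}{Nf(N+1)}=\frac{f(a)\,(N+e(a))}{f(N)\,(N+e(N))}\le\varphi(a,b).
\end{align*}
If $a=0$, then $\varphi$ stays equal to $0$. The same holds for $\psi$ by symmetry. So the sums of $\nu\varphi$ and $\nu\psi$ over level $n+1$ are at most the corresponding sums over level $m$, and \eqref{eq:match} gives \eqref{eq:moments}.

For the second assertion, put
\begin{align*}
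x(a):=\frac{(a-1)f(a)}{f(r-a+1)}\quad(a\le r),\qquad y(b):=\frac{(b-1)f(b)}{f(s-b+1)}\quad(b\le s).
\end{align*}
The sequence $x$ is the product of $\max(a-1,0)$, $f(a)$, and $1/f(r-a+1)$. Each factor is nonnegative, nondecreasing, and convex, so $x$ is convex. The same applies to $y$.

Extend $\mu$ and $\nu$ by zero outside $\mathbb N^2$. For a point $(a,b)$ of the box on level $N>m$,
\begin{align*}
(N-1)\,\nu(a,b)&=(a-1)\nu(a-1,b)+(b-1)\nu(a,b-1),\\
(a-1)\,\mu(a-1,b)&=\frac{f(r+s-N+1)}{f(N)}\,x(a)\,\mu(a,b),
\end{align*}
and the second identity has an analogue for $b$ and $y$. By induction on $N$,
\begin{align*}
\nu(a,b)=C_N\,R_{N-m}(a,b)\,\mu(a,b)
\end{align*}
in the box, where $C_N>0$ depends only on the level. Outside the box, $\mu=0$ and so $\epsilon\le0$. Thus $\epsilon(a)>0$ if and only if $(a,n+1-a)$ lies in the box and $R_{n+1-m}(a,n+1-a)<1/C_{n+1}$. By Lemma~\ref{le:valley}, these $a$ form an interval.
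\end{proof}

The last step is a crossing argument of the type used by Karlin and Novikoff~\cite{KN}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{le:urn}, there are $0\le i<j\le n+1$ such that $\epsilon(a)\ge0$ for $i<a<j$ and $\epsilon(a)\le0$ for $a\notin[i,j]$. Indeed, take the endpoints of the interval, or an adjacent pair containing it if it has fewer than two points. The function
\begin{align*}
h(a):=\big(f(n+1-i)-f(n+1-j)\big)f(a)+\big(f(j)-f(i)\big)f(n+1-a)
\end{align*}
is a combination of $f(a)$ and $f(n+1-a)$ with positive coefficients. It is convex, and $h(i)=h(j)>0$. Hence $h(a)\le h(i)$ on $[i,j]$ and $h(a)\ge h(i)$ elsewhere. Together with \eqref{eq:moments}, this gives
\begin{align}\label{eq:final}
h(i)\sum_a\epsilon(a)=\sum_a\epsilon(a)\big(h(i)-h(a)\big)+\sum_a\epsilon(a)h(a)\ge0.
\end{align}
By \eqref{eq:goal}, the sequence $(H_n(q))$ is strongly $q$-log-convex for every admissible $f$, and in particular for every real $d\ge1$.

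Finally, let $e(1)>1$, which for \eqref{eq:f} means $d>1$, and let $r,s\ge1$. Suppose that \eqref{eq:goal} vanishes. Then both sums on the right of \eqref{eq:final} vanish. Since $h$ is strictly convex, $\epsilon$ is supported on $\{i,j\}$, and equality holds in \eqref{eq:moments}. So
\begin{align*}
\epsilon(i)+\epsilon(j)=0\qquad\text{and}\qquad\epsilon(i)f(i)+\epsilon(j)f(j)=0,
\end{align*}
which forces $\epsilon=0$. On the other hand, $r+s\le2n$, so by symmetry we may assume $r\le n$. The point of level $m$ with $a=\min(r,m)\ge1$ lies in the box. From there the urn reaches, with positive probability, the point of level $n+1$ with
\begin{align*}
a=\min(r,m)+n+1-m>r.
\end{align*}
At this point $\nu>0=\mu$, contradicting $\epsilon=0$.
\end{proof}

\begin{remark*}
Let $p>1$ and $d\ge1$ be real, and take $f(n)=\prod_{t=1}^{n-1}(p^{t+d}-1)/(p^t-1)$ for $n\ge1$. This sequence is log-concave, and $e(n)=(p^d-1)\,n/(1-p^{-n})$ is increasing with $e(1)>1$. So $f$ is admissible. The positive assertions of Theorems~\ref{thm:transform} and \ref{thm:main} therefore also hold for Cigler's analog~\cite{Cig} of the $d$-Hoggatt numbers with any numerical base $p>1$.
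\end{remark*}

\end{document}
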